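\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lo}{\mathring{L}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{\bf Constant $T$-curvature conformal metrics:\\ resonance and umbilic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ndiaye proved that a compact four-manifold with boundary carries a conformal metric with constant $T$-curvature, zero $Q$-curvature and zero mean curvature if the associated operator has only constants in its kernel and the total curvature $\kappa$ is not a positive multiple of $4\pi^2$. We prove existence and compactness for $\kappa=4k\pi^2$ whenever the boundary has fewer than $k$ umbilic points. In particular, no condition on $\kappa$ is needed for boundaries without umbilic points. We also show that the condition on $\kappa$ cannot be dropped in general: for every $k\geq1$ there is a manifold with $\kappa=4k\pi^2$, non-negative operator, trivial kernel and no solution. Finally, for $\kappa<4\pi^2$ we replace the kernel assumption by a necessary and sufficient condition, and show that this condition can fail.
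\end{abstract}

\begin{center}
{\bf Key Words:} $T$-curvature, $Q$-curvature, Resonance, Umbilic points, Blow-up analysis, Connected sums.

\smallskip
{\bf AMS subject classification: 35B33, 35B44, 35J40, 53C18, 53C21}
\end{center}

\section{Introduction}

A basic question in conformal geometry is whether the curvature attached to a conformally covariant operator can be made constant by a change of metric $g_u=e^{2u}g$. For the Laplacian and the Gauss curvature of a closed surface, the Uniformization Theorem says that it always can. In dimension four the corresponding objects are the Paneitz operator and Branson's $Q$-curvature,
\[
P^4_g=\D_g^2-\dv_g\Big(\big(\tfrac23R_gg-2Ric_g\big)\n_g\Big),\qquad
Q_g=-\tfrac1{12}\big(\D_gR_g-R_g^2+3|Ric_g|^2\big).
\]
On closed manifolds with $\Ker P^4_g\simeq\R$, metrics of constant $Q$-curvature were found by Chang and Yang \cite{cy} when $P^4_g\geq0$ and $\int Q_g<8\pi^2$, and by Djadli and Malchiodi \cite{dm} when $\int Q_g$ is not a positive multiple of $8\pi^2$.

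Let now $(M,g)$ be a compact connected smooth four-manifold with non-empty boundary $N=\partial M$. Let $\hat g$ be the induced metric, $n$ the inward unit normal, $L=-\frac12\partial_ng$ the second fundamental form, $H=\frac13\tr L$ and $\Lo=L-H\hat g$. A point of $N$ is \emph{umbilic} if $\Lo$ vanishes there. This notion is conformally invariant. Chang and Qing \cite{cq1} introduced a boundary operator $P^3_g$ and a curvature $T_g$ for which
\[
P^4_gu+2Q_g=2Q_{g_u}e^{4u}\ \text{ in }M,\qquad P^3_gu+T_g=T_{g_u}e^{3u}\ \text{ on }N.
\]
After a conformal change we may assume $H=0$. Then $P^3_gu=\frac12\partial_n\D_gu+\langle L,\n^2_{\hat g}u\rangle$ whenever $\partial_nu=0$. The metric $g_u$ has constant $T$-curvature $\bar T$, zero $Q$-curvature and zero mean curvature exactly when
\begin{equation}\label{bvp}
P^4_gu+2Q_g=0\ \text{ in }M,\qquad P^3_gu+T_g=\bar Te^{3u}\ \text{ on }N,\qquad \partial_nu=0\ \text{ on }N.
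\end{equation}
On functions with vanishing normal derivative, the pair $(P^4_g,P^3_g)$ defines the symmetric form
\begin{equation}\label{form}
\begin{split}
\langle P^{4,3}_gu,v\rangle&=\int_MvP^4_gu+2\int_NvP^3_gu\\
&=\int_M\Big(\D_gu\D_gv+\big(\tfrac23R_gg-2Ric_g\big)(\n u,\n v)\Big)-2\int_NL(\n_{\hat g}u,\n_{\hat g}v).
\end{split}
\end{equation}
Its kernel is conformally invariant, and so is
\[
\kappa=\kappa_{(P^4,P^3)}=\int_MQ_g\,dV_g+\int_NT_g\,dS_g .
\]
Extending the work of Chang and Qing \cite{cq2}, Ndiaye proved the following.

\begin{thm}[\cite{nd}]\label{t:nd}
If $\Ker P^{4,3}_g\simeq\R$ and $\kappa\neq4k\pi^2$ for all $k=1,2,\dots$, then \eqref{bvp} has a smooth solution for some constant $\bar T$.
\end{thm}

The excluded values of $\kappa$ are called \emph{resonant}. They were studied in \cite{nd2}, under a non-degeneracy assumption on a function of $k$ boundary points built from the Green function, together with index-counting, sign or cohomological conditions on its critical points. See \cite{an} for the corresponding theory on closed manifolds, and \cite{hnsw} for prescribed $T$-curvature on the ball.

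Our main theorem reaches the resonant values under a condition on the second fundamental form alone.

\begin{thm}\label{t:main}
Let $\Ker P^{4,3}_g\simeq\R$. If $\kappa=4k\pi^2$ for an integer $k\geq1$, assume that $\partial M$ has fewer than $k$ umbilic points. Then $g$ is conformal to a metric with constant $T$-curvature, zero $Q$-curvature and zero mean curvature. In the resonant case, the set of such metrics with unit boundary volume is compact in $C^j(M)$ for every $j$.
\end{thm}

\begin{cor}\label{c:main}
If $\Ker P^{4,3}_g\simeq\R$ and $\partial M$ has no umbilic point, then \eqref{bvp} is solvable, whatever the value of $\kappa$.
\end{cor}

Since $\Lo$ is a section of a bundle of rank five over a three-manifold, the absence of umbilic points is an open and dense condition on the metric. One would like to drop it altogether. This is impossible, at every resonant value.

\begin{thm}\label{t:non}
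For every integer $k\geq1$ there is a compact connected $(M,g)$, whose boundary is a totally geodesic round $S^3$, such that $P^{4,3}_g\geq0$, $\Ker P^{4,3}_g\simeq\R$, $\kappa=4k\pi^2$, and \eqref{bvp} has no solution.
\end{thm}

Thus the assumption $\Ker P^{4,3}_g\simeq\R$ by itself guarantees existence exactly for the non-resonant values of $\kappa$.

We turn to the assumption on the kernel. On closed manifolds, the problem of non-trivial kernels was raised in \cite{mal}. Gover \cite{gov} found obstructions coming from the kernel, and Fardoun and Regbaoui \cite{fr} gave a sufficient condition for negative total curvature. For \eqref{bvp} we have a complete answer below the first resonant value.

\begin{thm}\label{t:ker}
Let $\kappa<4\pi^2$, with no assumption on $P^{4,3}_g$. Then \eqref{bvp} is solvable if and only if there is a smooth positive probability density $p_0$ on $N$ such that
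\begin{equation}\label{cond}
\int_MQ_g\psi\,dV_g+\int_NT_g\psi\,dS_g=\kappa\int_N\psi\,p_0\,dS_g\qquad\text{for all }\psi\in\Ker P^{4,3}_g .
\end{equation}
There are manifolds with $\kappa<0$ on which this condition fails.
\end{thm}

\begin{rem}
Condition \eqref{cond} is automatic when $\Ker P^{4,3}_g\simeq\R$. Hence, by Theorem \ref{t:non}, Theorem \ref{t:ker} fails for $\kappa=4\pi^2$. We do not characterize solvability for non-trivial kernels when $\kappa\geq4\pi^2$. We also do not decide whether the number of umbilic points allowed in Theorem \ref{t:main} is the largest possible.
\end{rem}

Theorem \ref{t:main} rests on a sharp blow-up estimate for the perturbed problems
\begin{equation}\label{pert}
P^4_gu_l+2Q_l=0\ \text{ in }M,\qquad P^3_gu_l+T_l=\bar T_le^{3u_l}\ \text{ on }N,\qquad\partial_nu_l=0\ \text{ on }N,
\end{equation}
where $Q_l$, $T_l$, $\bar T_l$ converge in $C^\infty$ and $\lim\bar T_l>0$. Put $\kappa_l=\int_MQ_l+\int_NT_l$.

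\begin{thm}\label{t:blow}
Let $\Ker P^{4,3}_g\simeq\R$, and let $u_l$ solve \eqref{pert} with $\max_Nu_l\to+\infty$. Along a subsequence there are $k\geq1$, points $a_{1,l},\dots,a_{k,l}\in N$ with distinct limits, and mutually comparable numbers $\e_{i,l}\to0$, given by $\e_{i,l}^3\bar T_l(a_{i,l})e^{3u_l(a_{i,l})}=16$, such that
\begin{equation}\label{law}
\kappa_l-4k\pi^2=\frac{4\pi^2}{3}\sum_{i=1}^k|\Lo(a_{i,l})|^2\,\e_{i,l}^2\log\frac1{\e_{i,l}}+O(\e_{1,l}^2).
\end{equation}
\end{thm}

The quantization $\kappa_l\to4k\pi^2$ is due to \cite{nd}, and estimates of the type \eqref{law} originate with Chen and Lin \cite{cl} on surfaces. The new feature is that the leading term is local and has a sign. It has no counterpart in the sign condition of \cite{nd2}, whose results we do not use. It recalls the role of non-umbilic points in Escobar's problem \cite{es}.

We now outline the proofs. In Section 2 we rewrite \eqref{bvp} as an integral equation on $N$, and find a term of size $|\Lo|^2d^2\log d$ in its kernel, $d$ being the distance. In Section 3 a Pohozaev identity turns this term into \eqref{law}. So if one blow-up point is not umbilic, blow-up can occur only from above $4k\pi^2$. In Section 4 we obtain a solution by approaching from below. For Theorem \ref{t:non}, we first find an open set of potentials on $S^3$ for which the integral equation has no solution. We then produce such a potential by attaching closed manifolds to a hemisphere. Theorem \ref{t:ker} is proved by minimizing an entropy functional under linear constraints.

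\section{Notation and Preliminaries}

Constants $C$ and the symbols $O(\cdot)$ are uniform in $l$. We write $A\asymp B$ when $C^{-1}B\leq A\leq CB$, and we pass to subsequences freely. Let $\K=\Ker P^{4,3}_g$.

The boundary problem $(P^4_g;\partial_n,P^3_g)$ is elliptic, and self-adjoint by \eqref{form}. So for smooth $F$ and $\varphi$ there is a unique smooth $u$, orthogonal to $\K$ in $L^2(M)$, with
\begin{equation}\label{lin}
P^4_gu-F\in\K,\qquad P^3_gu=\varphi,\qquad\partial_nu=0 .
\end{equation}
Moreover $P^4_gu=F$ if and only if $\int_MF\psi+2\int_N\varphi\psi=0$ for all $\psi\in\K$. Taking $F=0$, we define
\[
\G\varphi=2\pi^2u|_N=\int_NG(\cdot,y)\varphi(y)\,dS_g(y).
\]
The kernel $G$ is symmetric. If $\K\simeq\R$ and $u_l$ solves \eqref{pert}, then $f_l=\bar T_le^{3u_l}/4\pi^2$ has mass $\kappa_l/4\pi^2$ and satisfies
\begin{equation}\label{int}
\log f_l=6\,\G f_l+V_l+c_l\qquad\text{on }N,
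\end{equation}
where $c_l\in\R$ and $V_l$ converges in $C^\infty(N)$.

In the next lemma we use normal coordinates of $\hat g$ centered at $a\in N$. We write $z=x-y$ and $D=x\cdot\n_x+y\cdot\n_y$.

\begin{lem}\label{l:green}
The kernel $G$ is smooth off the diagonal. There is $\delta_0>0$ such that, for $|x|,|y|\leq\delta_0$,
\begin{equation}\label{green}
G(x,y)=-\log|z|+\gamma_a+\lambda_a(x,y)+\Gamma_a(z)+q_a(z)\log|z|+\mathcal R_a(x,y).
\end{equation}
Here $\gamma_a$ is a constant, $\lambda_a$ is linear, and $\Gamma_a$ is positively homogeneous of degree one with mean zero on $S^2$. The remainder satisfies $|\mathcal R_a|+|D\mathcal R_a|\leq C(|x|^2+|y|^2)$, and $q_a$ is a quadratic form with
\begin{equation}\label{trace}
\tr q_a=-\tfrac1{12}|\Lo(a)|^2 .
\end{equation}
Furthermore $|\n G|\leq C/|z|$ and $|(\n_x+\n_y)G|\leq C$, and at $x=0$ we have $|\n_x(G+\log|z|)|\leq C$. All coefficients and constants are bounded uniformly in $a$.
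\end{lem}

\begin{proof}
{\bf Step 1: the form of the expansion.} By the calculus of elliptic boundary problems \cite{bdm}, $\G$ is a classical pseudodifferential operator of order $-3$; compare \cite{case}. Let $p_{-3}+p_{-4}+\cdots$ be the symbol of $\varphi\mapsto\int G(\cdot,y)\varphi(y)dy$. It is obtained by solving ordinary differential equations recursively in the normal Fermi coordinate $t$, starting from $|\xi|^{-3}(1+t|\xi|)e^{-t|\xi|}$. Hence $p_{-3}=2\pi^2|\xi|_{\hat g}^{-3}(\det\hat g)^{-1/2}$. Also $p_{-3-j}(0,\xi)$ is a universal $O(3)$-equivariant polynomial in the derivatives of $g$ at $a$, with $j$ derivatives in each monomial.

The kernel of such an operator has the form (see \cite[Chapter 7]{tay})
\[
G(x,y)=-\log|z|_{\hat g(x)}+\sum_{j=1}^2\big(k_j(x,z)+\pi_j(x,z)\log|z|\big)+\text{a $C^2$ function}.
\]
Here $k_j$ is smooth for $z\neq0$ and positively homogeneous of degree $j$ in $z$, and
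\begin{equation}\label{pij}
\pi_j(x,z)=-\frac1{(2\pi)^3j!}\int_{S^2}(iz\cdot\xi)^jp_{-3-j}(x,\xi)\,d\xi .
\end{equation}
Since $0=G(x,y)-G(y,x)=2\pi_1(x,z)\log|z|+O(|z|)$, we have $\pi_1=0$. Put $\Gamma_a=k_1(0,\cdot)$ and $q_a=\pi_2(0,\cdot)$. As $\hat g(x)$ is Euclidean up to $O(|x|^2)$, Taylor's formula gives \eqref{green} and all the stated bounds. The mean of $\Gamma_a$ on $S^2$ is proportional to that of $p_{-4}(0,\cdot)$. The latter is an invariant linear function of $L(a)$, hence a multiple of $H=0$.

{\bf Step 2: reduction of \eqref{trace} to one example.} By Weyl's theorem on orthogonal invariants,
\[
\tr q_a=c_1R_g+c_2Ric_g(n,n)+c_3|\Lo|^2
\]
at $a$, with universal constants. Replace $g$ by $e^{2w}g$, where $\partial_nw=0$ on $N$, $w(a)=0$ and $dw(a)=0$. By covariance $G$ changes by a smooth function, and the normal coordinates change by $O(|x|^2)$. So $q_a$ is unchanged. On the other hand $R_g(a)$ changes by $-6\D_gw$ and $Ric_g(n,n)$ by $-2\partial_n^2w-\D_gw$, and these two numbers are arbitrary. Therefore $c_1=c_2=0$.

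{\bf Step 3: the constant $c_3$.} When $H\neq0$, the form \eqref{form} remains conformally invariant provided its boundary term is written as $\int_N(2H\hat g-2\Lo)(\n_{\hat g}u,\n_{\hat g}v)$. Indeed, for $u=v$ the variation of the interior integrand in the conformal direction $w$ is $\dv(4\langle\n w,\n u\rangle\n u-2|\n u|^2\n w)$. Its integral $2\int_N|\n_{\hat g}u|^2\partial_nw$ cancels the variation of the term containing $H$.

We may thus compute on the flat product of the unit disk with $(\R/2\pi\mathbb Z)^2$. There $H=\frac13$ and $|\Lo|^2=\frac23$, and a radial conformal factor vanishing on the boundary makes $H$ zero. The boundary is a flat torus and $\G$ is a Fourier multiplier. For a frequency $\zeta=(j,\xi)$ with $j\geq1$ and $\xi\neq0$, set
\[
\tau=|\xi|,\qquad\rho^2=j^2+\tau^2,\qquad s=\tau^2/\rho^2 .
\]
Let $u$ be biharmonic, with $u=e^{i\zeta\cdot x}$ and $\partial_nu=0$ on the boundary. If its energy per unit boundary volume is $2b(\zeta)$, then the multiplier is $2\pi^2/b(\zeta)$ for large $\rho$.

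The harmonic function with the same boundary values is $w=e^{i\zeta\cdot x}I_j(\tau r)/I_j(\tau)$, where $I_j$ is the modified Bessel function. Put $\Lambda=\tau I_j'(\tau)/I_j(\tau)$ and $J=\int_0^1|w|^2r\,dr$. Bessel's equation gives
\[
\tau\partial_\tau\Lambda=\rho^2-\Lambda^2=2\tau^2J .
\]
The function $\D u$ is a multiple of $w$, and Green's formula shows that $\D u=-(\Lambda/J)w$. Since $\Lo(\zeta,\zeta)=\rho^2(\frac23-s)$, we get
\[
b=\frac{\Lambda^2}{2J}+\rho^2\Big(s-\frac13\Big)=\frac{\tau^2\rho^2}{\tau\partial_\tau\Lambda}-\frac{\rho^2}3 .
\]
By the uniform asymptotics of $I_j$ and $I_j'$ \cite[Chapter 10]{ol}, $\Lambda$ has a full expansion in decreasing powers of $\rho$, with leading term $\rho$. We insert it in the Riccati equation above, using $\tau\partial_\tau\rho=s\rho$ and $\tau\partial_\tau s=2s(1-s)$. This gives
\[
\Lambda=\rho-\frac s2+\frac{4s-5s^2}{8\rho}+\cdots,\qquad
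\tau\partial_\tau\Lambda=s\rho\Big(1-\frac{1-s}\rho+\frac{8-32s+25s^2}{8\rho^2}+\cdots\Big).
\]
Hence $b=\rho^3+\beta_1\rho^2+\beta_2\rho+\cdots$ with $\beta_1=\frac23-s$ and $\beta_2=2s-\frac{17}8s^2$. So $p_{-5}=2\pi^2(\beta_1^2-\beta_2)\rho^{-5}$.

The means of $s$ and $s^2$ on $S^2$ are $\frac23$ and $\frac8{15}$. The mean of $\beta_1^2-\beta_2$ is therefore $\frac4{45}-\frac15=-\frac19$. By \eqref{pij},
\[
\tr q_a=\frac{4\pi}{16\pi^3}\cdot2\pi^2\cdot\Big(-\frac19\Big)=-\frac1{18},
\]
and so $c_3=-\frac1{12}$.
\end{proof}

On $\R^3$ we set
\[
U(y)=\frac4{\pi^2}(1+|y|^2)^{-3},\qquad \mathcal I[F](y)=6\int_{\R^3}\log\frac{|y'|}{|y-y'|}\,F(y')\,dy' .
\]
Then $\int U=1$, $\int y_iy_jU=\delta_{ij}$ and $\log U=\log U(0)+\mathcal I[U]$. We need Xu's classification theorem and the well-known non-degeneracy of $U$.

\begin{lem}[{\cite[Theorem 1.2]{xu}}]\label{l:xu}
If $F\in C^1(\R^3)\cap L^1(\R^3)$ is positive and $\log F-\mathcal I[F]$ is constant, then $F(y)=\lambda^3U(\lambda(y-y_0))$ for some $\lambda>0$ and $y_0\in\R^3$.
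\end{lem}

\begin{lem}\label{l:nd}
If $w\in C^1(\R^3)$ satisfies $|w|\leq C\log(2+|y|)$, $w=\mathcal I[Uw]$ and $\n w(0)=0$, then $w=0$.
\end{lem}

\begin{proof}
Stereographic projection turns $U\,dy$ into the normalized volume of $S^3$. The equation becomes
\[
w=6Kw-3\alpha\log(1+|y|^2)+\text{const},\qquad\alpha=\int Uw,
\]
where $K$ has kernel $-\log|\sigma-\sigma'|$ on $S^3\subset\R^4$. On spherical harmonics of degree $j\geq1$, $K$ acts as $1/(j(j+1)(j+2))$. The first harmonic $(1-|y|^2)/(1+|y|^2)$ is a decreasing function of $\log(1+|y|^2)$, so the two are not orthogonal. Testing against it gives $\alpha=0$. Then $w$ is a first harmonic, and $w(0)=0$, $\n w(0)=0$ force $w=0$.
\end{proof}

\section{Proof of Theorem \ref{t:blow}}

We argue locally, because Section 5 requires it. Let $f_l$ be smooth positive solutions of \eqref{int} with bounded mass, and let $f_l\,dS_g\rightharpoonup\mu$. We assume only that $V_l$ is bounded in $C^3_{loc}(\Omega)$ for a non-empty open set $\Omega\subset N$.

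For a smooth vector field $X$ on $N$, the equality $\int_N\dv(f_lX)=0$ and the symmetry of $G$ give the Pohozaev identity
\begin{equation}\label{poh}
\int_N(\dv X+XV_l)f_l+3\iint_{N\times N}(X_x+X_y)G(x,y)\,f_l(x)f_l(y)=0 .
\end{equation}
We begin with a concentration lemma in the spirit of \cite{bm,ls}.

\begin{lem}\label{l:atom}
We have $c_l\leq C$, and $\log f_l-c_l$ is locally bounded in $\Omega$ away from the atoms of $\mu$. Every atom in $\Omega$ has mass one. If there is such an atom, then $c_l\to-\infty$.
\end{lem}

\begin{proof}
Since $G\geq-C$, we have $f_l\geq e^{c_l-C}$ locally in $\Omega$. This gives $c_l\leq C$. A point of $\Omega$ which is not an atom lies in a ball $B$ with $\int_Bf_l\leq\frac18$ for large $l$. By Jensen's inequality $\exp(6\int_BG(\cdot,y)f_l)$ is bounded in $L^2$. So $f_l$ is bounded in $L^2$ near that point, and then $\G f_l$ is bounded near it.

Let $a\in\Omega$ be an atom. Fix a cut-off function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In normal coordinates at $a$ take $X=\chi(|x|/r)x$. By Lemma \ref{l:green}, $(X_x+X_y)G$ is bounded uniformly in $r$. It equals $-1+O(r)$ on $B_r\times B_r$, and it is $O(|x|/r)$ for $x\in B_r$, $y\notin B_{3r}$. Thus \eqref{poh} gives
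\[
\int_{B_r}f_l-\Big(\int_{B_r}f_l\Big)^2=O(r)+O\Big(\int_{B_{3r}}\frac{|x|}rf_l\Big).
\]
Letting $l\to\infty$ and then $r\to0$, we find $\mu(\{a\})=1$. Finally $\liminf\G f_l\geq G(\cdot,a)-C$, and $e^{6G(\cdot,a)}$ is not integrable near $a$. By Fatou's lemma $e^{-c_l}\int f_l\to\infty$.
\end{proof}

Fix an atom $a\in\Omega$. Choose $\delta<\delta_0/5$ so that the closed ball of radius $5\delta$ about $a$ lies in $\Omega$ and contains no other atom. Let $a_l$ maximize $f_l$ on this ball, so that $a_l\to a$. Define $\e=\e_l\to0$ by $f_l(a_l)=U(0)\e^{-3}$. In normal coordinates at $a_l$ put
\[
F_l(y)=\e^3\big(f_l\sqrt{\det\hat g}\big)(\e y)\quad\text{for }|y|\leq\delta/\e,\qquad F_l=0\quad\text{elsewhere}.
\]
Then $m_l=\int F_l=\int_{B_\delta}f_l$ tends to $1$.

\begin{pro}\label{p:sharp}
We have $F_l\leq CU$, $F_l\to U$ locally uniformly, and
\begin{equation}\label{mass}
m_l=1+\tfrac13|\Lo(a_l)|^2\,\e^2\log\tfrac1\e+O(\e^2).
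\end{equation}
Moreover $e^{c_l}\asymp\e^3$. More precisely, there is a universal constant $c_*$ such that
\begin{equation}\label{scale}
3\log\e=c_l+V_l(a_l)+6\gamma_{a_l}+6\int_{N\setminus B_\delta}G(a_l,\cdot)f_l+c_*+o(1).
\end{equation}
\end{pro}

\begin{proof}
{\bf Step 1: the profile.} By Lemma \ref{l:atom}, $f_l\asymp e^{c_l}$ on $B_{3\delta}\setminus B_{\delta/2}$. Hence $\int_{N\setminus B_\delta}G(\cdot,y)f_l$ is bounded in $C^1(B_\delta)$. From \eqref{int} and Lemma \ref{l:green} we obtain, for $|y|\leq\delta/\e$,
\begin{equation}\label{resc}
\log F_l=\log U(0)+\mathcal I[F_l]+E_l,\qquad|E_l(y)|\leq C\e\Big(|y|+\int|y'|F_l\Big),\qquad|\n E_l(0)|\leq C\e .
\end{equation}
As $\e\int|y'|F_l=\int_{B_\delta}|x|f_l\to0$, the error $E_l$ is bounded and tends to zero locally uniformly. The functions $F_l$ are bounded in $L^1\cap L^\infty$, so $\mathcal I[F_l]$ is bounded in $C^{1,1/2}_{loc}$. Any limit $F$ of $F_l$ therefore satisfies the hypotheses of Lemma \ref{l:xu}, with $\max F=F(0)=U(0)$. Thus $F_l\to U$ locally uniformly. Since $m_l\to1$, the convergence also holds in $L^1$.

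{\bf Step 2: decay.} Let $|y|\geq2R$. For $|y'|\leq R$ we have $|y'|/|y-y'|\leq2R/|y|$. For all $y'$ we have $|y'|/|y-y'|\leq(1+|y|)(1+|y-y'|^{-1})$. Choose $R$ so that the mass of $F_l$ outside $B_R$ is small. Then \eqref{resc} gives $F_l\leq C(1+|y|)^{-11/2}$.

With this bound, $\mathcal I[F_l]=-6m_l\log(1+|y|)+O(1)$. So $F_l\asymp(1+|y|)^{-6m_l}$ for $|y|\leq\delta/\e$. Evaluating at $|y|=\delta/\e$ gives $e^{c_l}\asymp\e^{6m_l-3}$.

Now take $X=\chi(|x|/\delta)x$ in \eqref{poh}. The terms involving a point of $B_{3\delta}\setminus B_\delta$ are $O(e^{c_l})$. Hence
\begin{equation}\label{loc}
3m_l(m_l-1)=\int_{B_\delta}(x\cdot\n W_l)f_l+3\iint_{B_\delta\times B_\delta}(DG+1)f_l(x)f_l(y)+O(e^{c_l}),
\end{equation}
where $W_l=V_l+\log\sqrt{\det\hat g}+6\int_{N\setminus B_{3\delta}}G(\cdot,y)f_l$ is bounded in $C^2(B_\delta)$. By \eqref{green},
\begin{equation}\label{DG}
DG+1=\lambda_{a_l}(x,y)+\Gamma_{a_l}(z)+2q_{a_l}(z)\log|z|+O(|x|^2+|y|^2).
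\end{equation}
In particular $m_l-1=O(\e)$. It follows that $F_l\asymp U$ for $|y|\leq\delta/\e$ and that $e^{c_l}\asymp\e^3$. Evaluating \eqref{int} at $a_l$ now gives \eqref{scale}.

{\bf Step 3: the rate of convergence.} We claim that
\begin{equation}\label{rate}
|F_l-U|\leq C\e(1+|y|)^{-5}\qquad\text{on }\R^3 .
\end{equation}
This is clear for $|y|>\delta/\e$. For $|y|\leq\delta/\e$ let $w_l=\log(F_l/U)$ and $\theta_l=\max|w_l|/(1+|y|)$. Since $w_l$ is bounded, it suffices to show that $\theta_l=O(\e)$.

Suppose that $\theta_l/\e\to\infty$. Then $|F_l-U|\leq C\theta_l(1+|y|)^{-5}$ on $\R^3$. So $Z_l=\mathcal I[F_l-U]/\theta_l$ is bounded in $C^{1,1/2}_{loc}$, and $|Z_l|\leq C\log(2+|y|)$. By \eqref{resc} and $\n w_l(0)=0$,
\[
w_l/\theta_l=Z_l+o(1)(1+|y|),\qquad\n Z_l(0)\to0 .
\]
The maximum defining $\theta_l$ is therefore attained in a fixed ball, and $Z_l$ converges in $C^1_{loc}$ to some $w\neq0$. By dominated convergence $w=\mathcal I[Uw]$. This contradicts Lemma \ref{l:nd}.

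{\bf Step 4: conclusion.} We have $\int yU=0$. Also $\iint\Gamma_{a_l}(y-y')U(y)U(y')=0$, because $U*U$ is radial. By \eqref{rate}, the terms of \eqref{loc} coming from $x\cdot\n W_l$, $\lambda_{a_l}$ and $\Gamma_{a_l}$ are then $O(\e^2)$. The last term of \eqref{DG} also contributes $O(\e^2)$, since $F_l\leq CU$. What remains is
\[
3m_l(m_l-1)=6\e^2\log\e\iint q_{a_l}(y-y')F_l(y)F_l(y')+O(\e^2).
\]
From \eqref{rate} and $F_l\leq CU$ we get $\int(1+|y|^2)|F_l-U|=O(\e\log\frac1\e)$. So the double integral equals $2\tr q_{a_l}+O(\e\log\frac1\e)$, and \eqref{mass} follows from \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:blow}]
Take $\Omega=N$. Since $f_l$ is unbounded, Lemma \ref{l:atom} shows that $\mu$ is a sum of $k\geq1$ unit atoms. Apply Proposition \ref{p:sharp} at each of them. All the $\e_{i,l}^3$ are comparable to $e^{c_l}$, and the mass outside the $k$ balls is $O(e^{c_l})$. Summing \eqref{mass} gives \eqref{law}.
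\end{proof}

\section{Proof of Theorem \ref{t:main}}

By Theorem \ref{t:nd} we may assume that $\kappa=4k\pi^2$ and that $N$ has fewer than $k$ umbilic points.

\begin{lem}\label{l:comp}
Let $u_l$ solve \eqref{pert}, with $\kappa_l\leq4k\pi^2$ and $\kappa_l\to4k\pi^2$. Then $u_l$ is bounded in $C^j(M)$ for every $j$.
\end{lem}

\begin{proof}
If $\max_Nu_l\to\infty$, Theorem \ref{t:blow} yields exactly $k$ distinct blow-up points. One of them is not umbilic. The scales are comparable, so the right-hand side of \eqref{law} is positive for large $l$, a contradiction.

Hence $f_l$ is bounded. Its mass tends to $k$, so $c_l$ is bounded. Iterating \eqref{int} bounds $\log f_l$ in every $C^j(N)$, and elliptic estimates for \eqref{pert} bound $u_l$.
\end{proof}

A solution of \eqref{bvp} with unit boundary volume has $\bar T=\kappa$, so Lemma \ref{l:comp} proves the compactness statement. For existence we lower $\kappa$ by changing the metric in the interior.

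\begin{lem}\label{l:lower}
There are metrics $g_l\to g$ in $C^\infty$, equal to $g$ outside a fixed interior ball, with $\kappa(g_l)<\kappa(g)$.
\end{lem}

\begin{proof}
Let $W_g$ be the Weyl tensor. By the Gauss--Bonnet--Chern formula \cite{cq1}, interior perturbations do not change $\kappa+\frac18\int_M|W_g|^2$. In normal coordinates at an interior point let $h=\chi(|x|/r)\cos(\lambda x_1)\,dx_2dx_3$, with $r$ small and fixed.

The Weyl tensor is affine in the second derivatives of the metric and quadratic in the first ones. At the origin, the part of order $\lambda^2$ of the linearized component $W_{1213}$ is non-zero. So the second derivative of $s\mapsto\int|W_{g+sh}|^2dV_{g+sh}$ at $s=0$ is at least $c\lambda^4-C\lambda^3$, with $c>0$. For large $\lambda$ this function is strictly convex near $0$. It then exceeds its value at $0$ along a sequence $s_l\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
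For large $l$ we have $\Ker P^{4,3}_{g_l}\simeq\R$, and $\kappa_l=\kappa(g_l)$ is not resonant. Theorem \ref{t:nd} gives a solution $u_l$ of \eqref{bvp} for $g_l$. We normalize it so that $\bar T=\kappa_l$.

Let $v_l$ solve \eqref{lin} for $g$, with $F=-2Q_g$ and $\varphi=P^3_gu_l$. These boundary data are bounded in $L^1(N)$. So $v_l$ is bounded with all its derivatives on compact subsets of the interior. Also $P^4_gv_l+2Q_g$ is the constant $2(\kappa-\kappa_l)/\mathrm{Vol}(M)$, which tends to zero.

Thus $w_l=u_l-v_l$ satisfies $\partial_nw_l=P^3_gw_l=0$ and $P^4_{g_l}w_l\to0$ in $C^\infty(M)$. By elliptic estimates, $w_l\to0$ in $C^\infty(M)$ modulo constants. Hence $Q_l:=-\frac12P^4_gu_l$ converges smoothly to $Q_g$, and $u_l$ solves \eqref{pert} for $g$ with $T_l=T_g$ and $\bar T_l=\kappa_l$. By \eqref{form}, $\int_MQ_l+\int_NT_l=\kappa_l<4k\pi^2$. By Lemma \ref{l:comp}, a subsequence of $u_l$ converges to a solution of \eqref{bvp}.
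\end{proof}

\section{Proof of Theorem \ref{t:non}}

Fix $k\geq1$. The first subsection is a non-existence result on $S^3$. The second describes the manifolds to be attached to the hemisphere, and the third carries out the gluing.

\subsection{An open set of potentials without solutions}

On the round $S^4\subset\R^5$ we have $Q=3$ and
\begin{equation}\label{S4}
P^4\big(-\log|\cdot-y|\big)=8\pi^2\delta_y-3 .
\end{equation}
By reflection, the kernel $G$ of the hemisphere is $G_0(x,y)=-\log|x-y|$ on $S^3\subset\R^4$, up to an irrelevant constant. Let $\G_0$ be the corresponding operator. The results of Section 3 apply to it, with $\Lo=0$ and $\gamma_a=0$.

\begin{pro}\label{p:open}
There are $V_*\in C^\infty(S^3)$ and $\theta>0$ with the following property. If $V$ is smooth and $\|V-V_*\|_{C^3}<\theta$, then there is no smooth $f>0$ with $\int f=k$ for which $\log f-6\G_0f-V$ is constant.
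\end{pro}

\begin{proof}
Let $h=x_4$ be the height function, and let $A$ be a large number depending only on $k$. Constants $C_k$ below do not depend on $A$. Choose a smooth function $\omega$ on $[-1,1]$ such that
\[
\omega(s)=\frac{e^{A(s+1/2)}}A\ \text{ for }s\leq-\tfrac14,\qquad\omega'\geq A\ \text{ for }s\geq-\tfrac14,\qquad\omega'(s)=\frac{4A}{(1+s)^2}\ \text{ for }s\geq0 .
\]
Put $V_0=\omega(h)$. In the stereographic coordinate $x$ centered at the north pole, $|x|^2=(1-h)/(1+h)$. So $V_0=\text{const}-2A|x|^2$ for $|x|\leq1$. Let $\psi$ be a smooth non-decreasing function of $h$, with $\psi=1$ for $|x|\leq\frac14$ and $\psi=0$ for $|x|\geq\frac12$.

We claim that $V_*=V_0+l\psi$ and $\theta=1/l$ work for some $l$. Otherwise there are solutions $f_l$ of \eqref{int}, of mass $k$, with $V_l=V_0+l\psi+w_l$ and $w_l\to0$ in $C^3$. Where $\psi=1$ we have $f_l\geq e^{c_l+l-C}$, so $c_l\to-\infty$. We apply Section 3 with $\Omega=\{h<\frac35\}$, where $\psi=0$. The restriction of $\mu$ to $\Omega$ is a sum of unit atoms at points $a_1,\dots,a_j$, with $0\leq j\leq k$.

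{\bf Step 1: two identities.} For $X=\n h$ we have $\dv X=-3h$ and
\begin{equation}\label{conf}
(X_x+X_y)G_0=\tfrac12\big(h(x)+h(y)\big).
\end{equation}
So \eqref{poh} becomes the identity of Kazdan--Warner type (compare \cite{kw})
\[
\int\langle\n h,\n V_l\rangle f_l=-3(k-1)\int hf_l .
\]
It implies $\omega'(h)(1-h^2)\leq3k^2$ at each $a_i$. For large $A$ this forces $h(a_i)<-\frac14$.

Next let $B\Subset B'$ be concentric balls in any stereographic chart. Suppose that $\overline{B'}\setminus B$ lies in $\Omega$ and contains no atom, and let $m=\int_Bf_l$. In the chart,
\[
G_0=-\log|x-y|+\tfrac12\log(1+|x|^2)+\tfrac12\log(1+|y|^2)-\log2,\qquad dS=8(1+|x|^2)^{-3}dx .
\]
For $|b|\leq1$, use in \eqref{poh} a field supported in $B'$ and equal to $x-b$ on $B$. We obtain
\begin{equation}\label{flat}
3m(m-1)=\int_B(x-b)\cdot\n(V_l+Y_l)\,f_l\,dS+O(e^{c_l}),
\end{equation}
where $Y_l=3(m-1)\log(1+|x|^2)+6\int_{S^3\setminus B'}G_0(\cdot,y)f_l$ and the gradient is Euclidean.

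{\bf Step 2: the case $j<k$.} Put $\e=e^{c_l/3}$. In the chart centered at the north pole take $B=\{h>0\}$ and $B'=\{h>-\frac18\}$. By Proposition \ref{p:sharp}, $m=k-j+O(\e^2)$.

We have $\|w_l+Y_l\|_{C^2(B)}\leq C_k$. So for large $A$ the function $V_0+w_l+Y_l$ has Hessian at most $-\mathrm{Id}$ on $B$, and it has a critical point $b=b_l$ with $|b|\leq\frac18$. Since $(x-b)\cdot\n\psi\leq0$, \eqref{flat} gives
\[
3m(m-1)+\int_B|x-b|^2f_l\leq C\e^3 .
\]
Hence $m=1+O(\e^2)$ and $\int_B|x-b|^2f_l\leq C\e^2$.

For $|x-b|\leq\e$, Jensen's inequality now gives $\G_0f_l(x)\geq-m\log\e-C$. At these points $\psi=1$, so
\[
f_l(x)\geq e^{l+c_l-C}\e^{-6m}\geq e^{l-C}\e^{-3}.
\]
Integrating, we get $k\geq e^{l-C}$. This is false for large $l$.

{\bf Step 3: the case $j=k$.} Now $\mu=\sum_i\delta_{a_i}$. Put $\Phi_i=V_0+6\sum_{p\neq i}G_0(\cdot,a_p)$. Apply \eqref{flat} to small balls in the chart centered at $a_i$, and call the mass $m_{i,l}$. There $V_l+Y_l\to\Phi_i$ in $C^3$. Varying $b$, we find
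\begin{equation}\label{crit}
\n\Phi_i(a_i)=0,\qquad i=1,\dots,k .
\end{equation}
Next let $b$ be the center of mass of $f_l\,dS$ on $B$. By Proposition \ref{p:sharp} and dominated convergence, the matrix of second moments about $b$ is $\frac14\e_{i,l}^2(\mathrm{Id}+o(1))$, and the third absolute moment is $o(\e_{i,l}^2)$. At the center of the chart, the Laplacian $\D$ of $S^3$ is one quarter of the Euclidean one. Therefore
\[
3(m_{i,l}-1)=\e_{i,l}^2\big(\D\Phi_i(a_i)+o(1)\big).
\]
Since $\sum_im_{i,l}\leq k$, formula \eqref{scale} yields
\begin{equation}\label{sign}
\sum_{i=1}^ke^{2\Phi_i(a_i)/3}\,\D\Phi_i(a_i)\leq0 .
\end{equation}

We show that \eqref{crit} and \eqref{sign} are incompatible. If $k=1$, then $a_1$ is the south pole and $\D\Phi_1(a_1)=3\omega'(-1)>0$. Let $k\geq2$ and $h_i=h(a_i)<-\frac14$. Pair \eqref{crit} with $\n h$, sum over $i$ and use \eqref{conf}. This gives
\begin{equation}\label{bal}
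\sum_i\omega'(h_i)(1-h_i^2)=-3(k-1)\sum_ih_i\in\big[\tfrac34k,\,3k^2\big].
\end{equation}
Since $\omega'\leq1$ on $[-1,-\frac12]$, it follows that $|V_0(a_i)|+|\n V_0(a_i)|\leq C_k$.

A standard argument now shows that $|a_i-a_p|\geq1/C_k$ for $i\neq p$. Suppose that, along a sequence of such configurations with varying $A$, a maximal group $I$ of at least two points converges to one point. In a stereographic chart centered there, \eqref{crit} reads $\sum_{p\in I\setminus\{i\}}(x_i-x_p)/|x_i-x_p|^2=O(1)$. Multiplying by $x_i$ and summing over $I$ gives $\binom{|I|}2=o(1)$, which is absurd.

So $|\Phi_i(a_i)|\leq C_k$. Moreover $\D V_0=\omega''(h)(1-h^2)-3h\omega'(h)$, whence
\[
\D\Phi_i(a_i)\geq A\,\omega'(h_i)(1-h_i^2)-C_k .
\]
By \eqref{bal}, the sum in \eqref{sign} is at least $A/C_k-C_k$. This is positive for large $A$, a contradiction.
\end{proof}

\subsection{The building blocks}

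A \emph{block} is a closed connected Riemannian four-manifold $X$ with $P^4\geq0$ and $\Ker P^4\simeq\R$, together with a marked point near which the metric is flat. Its \emph{charge} is the number $\alpha$ defined by $\int_XQ=4\pi^2(2+\alpha)$.

\begin{lem}\label{l:blocks}
Every real number is a finite sum of charges of blocks.
\end{lem}

\begin{proof}
It is enough to realize an interval $(-\alpha_0,0]$ and one positive charge. The two conditions on $P^4$ persist when its quadratic form on $H^2$ is slightly perturbed.

Take a metric on $S^4$ which is conformal to the round one and flat near a point. Perturb it elsewhere so that the Weyl tensor becomes non-zero. Since $\int Q=8\pi^2-\frac18\int|W|^2$, this gives the interval.

Next let $\Sigma$ be the Klein quartic, with curvature $-1$. It has area $8\pi$ and $\lambda_1(\Sigma)>0.71$ by \cite[Corollary 5.4]{fbp}. On $\Sigma\times\Sigma$ we have $P^4=(-\D)(-\D-\frac23)$ and $Q=\frac13$. So $P^4\geq0$, $\Ker P^4\simeq\R$ and $\int Q=\frac{64}3\pi^2>8\pi^2$.

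In normal coordinates at a point, replace $g$ by $g+\chi(|x|/r)(|dx|^2-g)$. As $r\to0$ these metrics converge in $C^1$ and have bounded curvature, which is unchanged outside $B_{2r}$. Hence $\int Q$ converges. Since $H^2\subset W^{1,4}$, the quadratic forms converge in norm. For small $r$ we get a block of positive charge.
\end{proof}

\begin{lem}\label{l:dense}
There are distinct points $p_j$ of the open hemisphere $S^4_+$ and blocks $X_j$ of charges $\alpha_j$, finite in number, such that $\sum_j\alpha_j=k-1$ and
\[
V_\circ=6\sum_j\alpha_j\log|\cdot-p_j|
\]
is, up to a constant, within $\theta/2$ of $V_*$ in $C^3(S^3)$.
\end{lem}

\begin{proof}
Let $\lambda$ be a distribution on $S^3$ annihilating the constants and all differences $\log|\cdot-p|-\log|\cdot-\tilde p|$. For $p=(p',p_5)$ and $x\in S^3$ we have $|x-p|^2=2(1-x\cdot p')$. So $\langle\lambda,\log(1-x\cdot p')\rangle=0$ for $|p'|<1$. Expanding in $p'$, we see that $\lambda$ annihilates all polynomials, and hence $\lambda=0$.

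By the Hahn--Banach theorem the approximation is possible with real coefficients of sum $k-1$. Split each coefficient by Lemma \ref{l:blocks}, and replace its point by several nearby distinct ones.
\end{proof}

\subsection{The connected sum}

We call \emph{pieces} the blocks $X_j$ and the hemisphere, the latter marked at the points $p_j$. Near each marked point choose conformally flat coordinates $x$. Change the metric conformally so that it equals $|x|^{-2}|dx|^2$ for $0<|x|\leq1$, keeping it round near $N=S^3$. Each puncture becomes a half-cylinder.

For a large integer $\tau$, cut each half-cylinder at length $\tau$ and glue $X_j$ to the end at $p_j$. We obtain a manifold $(M_\tau,g_\tau)$ with necks $[-\tau,\tau]\times S^3$. We let the neck coordinate $t$ increase towards $X_j$. Each gluing lowers the total Euler characteristic by $2$, and $\int|W|^2$ is additive. So the Gauss--Bonnet--Chern formula gives
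\[
\kappa=4\pi^2\Big(1+\sum_j\alpha_j\Big)=4k\pi^2 .
\]
Write $E(u)=\langle P^{4,3}u,u\rangle$ and $\|u\|^2=\int(|\n^2u|^2+|\n u|^2)$.

\begin{lem}\label{l:coer}
There is $c>0$ such that $E(u)\geq c\|u\|^2$ on $M_\tau$, for all large $\tau$ and all $u$ with $\partial_nu=0$.
\end{lem}

\begin{proof}
First let $u$ be defined on one piece and constant near each puncture. The energy $E$ is conformally invariant. On the compact piece it controls the square of the $H^2$ norm modulo constants; for the hemisphere this follows by reflection. Near a puncture, the cylindrical norm satisfies
\[
\|u\|^2\leq C\int\big(|\n^2u|^2+|x|^{-2}|\n u|^2\big)dx .
\]
By Hardy's inequality in $\R^4$, we get $E(u)\geq c_0\|u\|^2$ on each piece with cylindrical ends.

Now let $u$ be defined on $M_\tau$. In each neck there is a segment of unit length contributing at most $\|u\|^2/\tau$ to $\|u\|^2$. Cut $M_\tau$ along these segments. On each side, interpolate across the segment between $u$ and its mean value there, and then extend by that constant. By Poincar\'e's inequality, this changes the total of $E$ and the total of $\|\cdot\|^2$ by $O(\|u\|^2/\tau)$. Hence $E(u)\geq(c_0-C/\tau)\|u\|^2$.
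\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}]
By Lemma \ref{l:coer}, $P^{4,3}_{g_\tau}\geq0$ and $\Ker P^{4,3}_{g_\tau}\simeq\R$ for large $\tau$. Suppose that $u$ solves \eqref{bvp} on $M_\tau$. Since $T_{g_\tau}=0$, we have $P^3u=4\pi^2f$, where $f=\bar Te^{3u}/4\pi^2$ is positive and has mass $k$. We compare $u$ with an explicit approximate solution.

Let $\bar p_j$ be the mirror image of $p_j$. On the round hemisphere put
\[
v=-2\int_{S^3}\log|\cdot-y|\,f(y)\,dS+\sum_j\alpha_j\big(\log|\cdot-p_j|+\log|\cdot-\bar p_j|\big).
\]
By \eqref{S4} and $\sum\alpha_j=k-1$, we have $P^4v+6=0$ in the interior away from the $p_j$. On $N$ we have $\partial_nv=0$, $P^3v=4\pi^2f$ and $3v=6\G_0f+V_\circ$.

On $X_j$ solve $P^4v_j+2Q=8\pi^2(2+\alpha_j)\delta$, with the Dirac mass at the marked point. Near that point $v_j+(2+\alpha_j)\log|x|$ is smooth.

The functions $v$ and $v_j$ define metrics with zero $Q$-curvature on the punctured pieces. On the part $|t|\leq1$ of the $j$-th neck, the conformal factors of both metrics relative to the cylinder have the form
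\[
-(1+\alpha_j)t+\text{const}+O(e^{-\tau})\qquad\text{in }C^4 .
\]
The error is uniform in $f$, because $\int f=k$ and the $p_j$ are interior points. Add a constant to $v_j$ so that the two constants agree, and patch with a cut-off function on $|t|\leq1$. We get a smooth function $\tilde u$ on $M_\tau$, equal to $v$ near $N$. The error $\mathcal E=P^4_{g_\tau}\tilde u+2Q_{g_\tau}$ is $O(e^{-\tau})$ and is supported in the segments $|t|\leq1$.

The difference $w=u-\tilde u$ satisfies $P^4w=-\mathcal E$ and $\partial_nw=P^3w=0$. In particular $\int\mathcal E=0$. The mean values of $w$ on two of the segments $|t|\leq1$ differ by at most $C\tau^{1/2}\|w\|$. Lemma \ref{l:coer} therefore gives
\[
c\|w\|^2\leq-\int\mathcal Ew\leq C\tau^{1/2}e^{-\tau}\|w\| .
\]
By elliptic estimates in a fixed collar of $N$, $w$ is $O(\tau^{1/2}e^{-\tau})$ in $C^3(N)$ modulo constants, uniformly in $u$. But on $N$,
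\[
\log f=6\G_0f+V_\circ+3w+\text{const}.
\]
For large $\tau$ this contradicts Proposition \ref{p:open} and Lemma \ref{l:dense}.
\end{proof}

\section{Proof of Theorem \ref{t:ker}}

{\bf Step 1: necessity.} If $u$ solves \eqref{bvp}, testing against $\psi\in\K$ in \eqref{form} gives \eqref{cond} with $p_0=e^{3u}/\int_Ne^{3u}$.

\medskip\noindent
{\bf Step 2: a minimization problem.} Assume \eqref{cond}, and put $m=\kappa/4\pi^2<1$. Let $V$ be three times the boundary value of the solution of \eqref{lin} with $F=-2Q_g$ and $\varphi=-T_g$. Let $\mathcal A$ be the convex set of probability densities $p$ on $N$ with finite entropy $\int p\log p$ and with $\int\psi p=\int\psi p_0$ for all $\psi\in\K$. On $\mathcal A$ we minimize the free energy of mean field theory (see \cite{clmp}),
\[
\mathcal J(p)=\int_Np\log p-3m\int_Np\,\G p-\int_NVp .
\]

The logarithmic Hardy--Littlewood--Sobolev inequality \cite{bec,carl} states that
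\[
-3\iint\log|x-y|\,\tilde p(x)\tilde p(y)\leq\int\tilde p\log\tilde p+C
\]
for compactly supported probability densities $\tilde p$ on $\R^3$. Choose a map $\Theta:N\to\R^3$ which is affine and non-degenerate on each simplex of a smooth triangulation. It is Lipschitz, so $G(x,y)\leq-\log|\Theta(x)-\Theta(y)|+C$. Also $\Theta_*dS_g\leq C\,dx$, so by Jensen's inequality pushing forward raises the entropy by at most a constant. Therefore
\[
-C\leq3\int p\,\G p\leq\int p\log p+C .
\]
As $m<1$, $\mathcal J$ is bounded below and minimizing sequences have bounded entropy. They are uniformly integrable, hence weakly precompact in $L^1$.

The quadratic term is continuous along such sequences. Indeed $G(x,y)p(y)\leq p(y)\log^+p(y)+e^{G(x,y)}$. So pairs at distance less than $r$ contribute at most $C\sup_x\int_{B_r(x)}p+Cr^2$, which is uniformly small with $r$. The entropy is weakly lower semicontinuous, so $\mathcal J$ has a minimizer $p\in\mathcal A$. The same pointwise inequality shows that $Z=6m\G p+V$ is bounded.

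\medskip\noindent
{\bf Step 3: the equation.} Compare $p$ with $(1-t)p+tp'$ as $t\to0$. By convexity of the entropy, $p$ also minimizes $\mathcal J_Z(p')=\int p'\log p'-\int Zp'$ on $\mathcal A$.

Consider the function $\psi\mapsto\log\int e^{Z+\psi}-\int\psi p_0$ on the finite-dimensional space $\K|_N$ modulo constants. It is coercive, because a non-zero $\psi$ with $\int\psi p_0=0$ is positive somewhere. Let $\psi$ be a minimum point, normalized so that $p_*=e^{Z+\psi}$ has mass one. Criticality says that $p_*\in\mathcal A$. For $p'\in\mathcal A$,
\[
\mathcal J_Z(p')-\mathcal J_Z(p_*)=\int p'\log(p'/p_*),
\]
which is positive unless $p'=p_*$. Hence $\log p=6m\G p+V+\psi$, and $p$ is smooth by iteration.

Let $u$ solve \eqref{lin} with $F=-2Q_g$ and $\varphi=\kappa p-T_g$. By \eqref{cond} and $p\in\mathcal A$, we have $P^4_gu+2Q_g=0$. Since $3u|_N=6m\G p+V$, the function $u+\psi/3$ solves \eqref{bvp} with $\bar T=\kappa$.

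\medskip\noindent
{\bf Step 4: a manifold violating \eqref{cond}.} Let $\Sigma$ be a closed hyperbolic surface, and give $M=\Sigma\times S^1\times[0,\sqrt3\,\pi]$ the product metric. Then $Q_g=-\frac16$ and $T_g=0$, so $\kappa<0$. On functions of the last variable $t$ we have $P^4_g\psi=\psi''''+\frac43\psi''$.

The function $\psi=1-\cos(2t/\sqrt3)$ satisfies $P^4_g\psi=0$, and $\psi=\psi'=\psi'''=0$ at both ends. So $\psi\in\K$. For this $\psi$ the right-hand side of \eqref{cond} is zero, while the left-hand side is negative. \qed

\end{document}
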